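# The range of the weak Calkin representation

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification: Primary 47L10. Secondary 46B10, 46B28, 46H15, 54H05.*

**Abstract.** Every operator $S$ on a Banach space $X$ induces an operator $R(S)$ on $X^{**}/X$, and this gives a faithful representation of the weak Calkin algebra $L(X)/W(X)$. González, Saksman and Tylli showed that for $X=\ell^2(J)$ its range is, isometrically, the algebra of regular operators on $\ell^2$. We determine all the ranges, with their norms, that occur when $X^{**}/X$ is separable. A unital Banach algebra acting faithfully and contractively on a separable space $Z$ occurs isometrically, with $X^{**}/X=Z$, if and only if its unit ball is analytic and measure convex in the strong operator topology. In particular, every von Neumann algebra on $\ell^2$ and every unital algebra of matrices is such a range. So is $L(Z)$ for every separable $Z$, which answers a question of the same authors.

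## Introduction

Let $X$ be a real or complex Banach space with closed unit ball $B_X$. We write $L(X)$ for the bounded operators on $X$ and $W(X)$ for the weakly compact ones. The weak Calkin algebra $\mathcal W(X)=L(X)/W(X)$ carries the quotient norm $\|\cdot\|_w$. The formula
$$R(S)(x^{**}+X)=S^{**}x^{**}+X,\qquad x^{**}\in X^{**},$$
defines a contractive unital homomorphism $R:L(X)\to L(X^{**}/X)$, whose kernel is $W(X)$ by Gantmacher's theorem. So $\mathcal W(X)$ may be viewed as an algebra of operators on $X^{**}/X$, with a complete norm that dominates the operator norm.

We ask which algebras arise in this way. By a *Banach algebra on* a Banach space $Z\ne\{0\}$ we mean a subalgebra $A\subset L(Z)$ containing $Id_Z$, with a complete submultiplicative norm such that $\|a\|\le\|a\|_A$ for $a\in A$ and $\|Id_Z\|_A=1$. We say that $X$ *realizes* $A$ if $X^{**}/X$ can be identified isometrically with $Z$ in such a way that
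$$\operatorname{Im}(R)=A\qquad\text{and}\qquad \|S\|_w=\|R(S)\|_A\quad\text{for all } S\in L(X).$$

The main theorem of González, Saksman and Tylli [GST, Thm. 2.6] says that the $\ell^2$-sum of copies of the real James space $J$ realizes the regular operators on $\ell^2$, with the regular norm. They also obtained as ranges the full matrix algebras, the triangular and the diagonal $2\times2$ matrices, and $L(Z)$ for reflexive $Z$. They asked whether surjectivity of $R$ forces $X^{**}/X$ to be reflexive. Building on Read's work [Re], Laustsen and Skillicorn [LS] computed the range for Read's space. It acts on a Hilbert space and is isomorphic to the unitization of $\ell^2$ with the zero product. By a theorem of Lindenstrauss [L], every separable space is isomorphic to some $X^{**}/X$; see also [DFJP] and [B].

More is known about prescribing the Calkin algebra $L(X)/K(X)$. The examples include the scalars [AH], $\ell^1(\mathbb N_0)$ [T], the separable $C(K)$-algebras [M], and the bounded inverse limits of sequences of finite-dimensional algebras [LiS]. A result of this type also describes $\mathcal W(X)$ when $X^*$ is isomorphic to $\ell^1$, since then $W(X)=K(X)$. In that case, however, $X^{**}/X$ is non-separable and cannot be chosen.

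This paper solves the problem for all separable $Z$. Our main result (Theorem 2.1) is that *$A$ is realized by some Banach space if and only if $B_A$ is analytic and measure convex in the strong operator topology.* Section 1 proves that the two conditions are necessary and independent. It also shows that they hold whenever $A$ is separable or $B_A$ is strongly closed, and the latter case includes the regular operators. Section 2 contains the construction. It follows that $R$ can be an isometry onto $L(Z)$ for any separable $Z$, so the question above has a negative answer (Corollary 2.6). It also follows that every unital dual Banach algebra with separable predual is isometrically a weak Calkin algebra (Corollary 2.7).

## 1. Measurability properties

In this section we find the restrictions that every range must obey. Let $Z$ be a separable Banach space. Bounded subsets of $L(Z)$ carry the strong operator topology, in which closed balls are Polish spaces. A non-empty subset of a Polish space is *analytic* if it is a continuous image of $\mathbb N^{\mathbb N}$. We need the following facts about Polish spaces.

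- Analytic sets are universally measurable. They are stable under countable unions and intersections, and under Borel images and preimages [K, 14.4 and 21.10].
- (Lusin–Souslin) A continuous injection is a Borel isomorphism onto a Borel set [K, 15.1 and 15.2].
- (Jankov–von Neumann) A Borel map has a universally measurable right inverse defined on its range [K, 18.1].

A Borel probability measure $\mu$ on a ball of $L(Z)$ has a *barycentre* $\operatorname{bar}(\mu)\in L(Z)$, given by the Bochner integrals
$$\operatorname{bar}(\mu)z=\int az\,d\mu(a),\qquad z\in Z.$$
We say that $\mu$ is *carried by* $B$ if some Borel subset of $B$ has full measure. A bounded set $B\subset L(Z)$ is *measure convex* if it contains the barycentre of every probability measure that it carries (cf. [FP]).

**Proposition 1.1.** *Suppose that $Z=X^{**}/X$ is separable. Then $B=\{R(S):\|S\|_w\le1\}$ is analytic and measure convex.*

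**Proof.** Valdivia [V] proved that if $X^{**}/X$ is separable, then $X$ is the direct sum of a reflexive subspace and a separable subspace. In particular, $X$ is weakly compactly generated. By [AL] the separable summand is contained in the range of a norm one projection $P$ with separable range. The operator $Id_X-P$ vanishes on the separable summand, so it is weakly compact. Hence passing from $X$ to $PX$ changes neither $Z$ nor $B$. We may thus assume that $X$ is separable, and then so are $X^{**}$ and $X^*$.

Fix $x^{**}\in X^{**}$ and a bounded sequence $(x_n)$ in $X$ that converges weak$^*$ to $x^{**}$. Then
$$\langle S^{**}x^{**},x^*\rangle=\lim_n\langle Sx_n,x^*\rangle,\qquad S\in L(X),\ x^*\in X^*.\tag{1.1}$$
Taking a countable supremum, we see that $S\mapsto\|S^{**}x^{**}-y^{**}\|$ is a Borel function on $B_{L(X)}$ for each $y^{**}\in X^{**}$. Since $X^{**}$ is separable, $S\mapsto S^{**}x^{**}$ is Borel for the norm topology of $X^{**}$. Therefore $R:B_{L(X)}\to B_{L(Z)}$ is Borel, and
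$$B=\{a\in B_{L(Z)}:(1-1/n)a\in R(B_{L(X)})\text{ for all }n\}$$
is analytic.

Let $\mu$ be a probability measure carried by $B$, and let $0<\theta<1$. The Jankov–von Neumann theorem gives a $\mu$-measurable map $a\mapsto S_a$ from $B$ to $B_{L(X)}$ with $R(S_a)=\theta a$. Define $S\in B_{L(X)}$ by $Sx=\int S_ax\,d\mu(a)$. By (1.1) and dominated convergence,
$$S^{**}x^{**}=\int S_a^{**}x^{**}\,d\mu(a),\qquad x^{**}\in X^{**},$$
where the right-hand side is a Bochner integral in $X^{**}$. Applying the quotient map gives $R(S)=\theta\operatorname{bar}(\mu)$. Since $\theta$ was arbitrary, $\operatorname{bar}(\mu)\in B$. $\square$

**Remark.** Let $A\subset L(Z)$ be norm closed, and suppose only that $A=U\operatorname{Im}(R)U^{-1}$ for some isomorphism $U:X^{**}/X\to Z$. By the open mapping theorem, $A\cap B_{L(Z)}=cUBU^{-1}\cap B_{L(Z)}$ for large $c$. So $A\cap B_{L(Z)}$ is analytic and measure convex in this case too.

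The two conditions are usually easy to verify.

**Lemma 1.2.** *Let $A$ be a Banach algebra on a separable space $Z$. Then $B_A$ is analytic and measure convex in each of the following cases.*

*(i) $B_A$ is strongly closed.*

*(ii) $(A,\|\cdot\|_A)$ is separable.*

*(iii) $B_A$ is the set of barycentres of the probability measures carried by some analytic set $\Gamma\subset B_{L(Z)}$.*

**Proof.** (i) Closed sets are analytic, and closed convex sets are measure convex by the Hahn–Banach theorem.

(ii) The norm $\|\cdot\|_A$ makes $B_A$ a Polish space, which injects continuously into $B_{L(Z)}$. By the Lusin–Souslin theorem, $B_A$ is Borel and the two topologies give it the same Borel sets. Hence every barycentre is a Bochner integral in $A$, and it lies in $B_A$.

(iii) Let $\phi:\mathbb N^{\mathbb N}\to\Gamma$ be a continuous surjection, and let $\mathcal P$ be the Polish space of probability measures on $\mathbb N^{\mathbb N}$. The map $\Phi(\nu)=\operatorname{bar}(\phi_*\nu)$ is continuous on $\mathcal P$ for the weak operator topology, so it is Borel. By the Jankov–von Neumann theorem $\Phi(\mathcal P)=B_A$, and hence $B_A$ is analytic. The same theorem lifts any probability measure $\mu$ carried by $B_A$ to a probability measure on $\mathcal P$. The mean $\nu\in\mathcal P$ of this measure satisfies $\Phi(\nu)=\operatorname{bar}(\mu)$. $\square$

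The next examples, with complex scalars, show that neither condition implies the other, even for commutative $C^*$-algebras on a Hilbert space. They also show that the conditions do not force $B_A$ to be Borel.

**Examples 1.3.** (i) Let $A$ be the algebra of almost periodic sequences, acting diagonally on $\ell^2(\mathbb Z)$. The trigonometric polynomials of norm at most one form a $\sigma$-compact set $P$. So $B_A=\bigcap_n(P+n^{-1}B_{\ell^\infty})$ is Borel. The average of the characters $(\lambda^k)_{k\in\mathbb Z}$ over $|\lambda|=1$ is the indicator function of $\{0\}$, which is not almost periodic. Thus $B_A$ is not measure convex. By the Remark, $A$ is not even similar to a range of $R$.

(ii) Let $P$ be a set of branches of the dyadic tree $\Delta$ whose complement is not analytic. Let $A$ consist of the bounded functions on $\Delta$ that converge along every branch in $P$, acting diagonally on $\ell^2(\Delta)$. Dominated convergence shows that $B_A$ is measure convex. For a branch $\sigma$, let $a_\sigma$ equal $(-1)^n$ at the $n$th node of $\sigma$ and $0$ off $\sigma$. The map $\sigma\mapsto a_\sigma$ is continuous, and $a_\sigma\in B_A$ exactly when $\sigma\notin P$. So $B_A$ is not analytic.

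(iii) Let $H$ be an analytic non-Borel subgroup of the circle $\mathbb T$, such as the group generated by an analytic non-Borel subset of a perfect independent set. Let $A$ consist of the complex measures carried by $H$, with the total variation norm, acting on $L^2(\mathbb T)$ by convolution. Lemma 1.2.iii applies with $\Gamma=\{\lambda\delta_h:|\lambda|\le1,\ h\in H\}$. The ball $B_A$ is not Borel, because its preimage under the continuous map $t\mapsto\delta_t$ is $H$.

## 2. Prescribing the range of $R$

We now show that Proposition 1.1 gives the only restrictions.

**THEOREM 2.1.** *Let $A$ be a Banach algebra on a separable real or complex Banach space $Z$. The following are equivalent.*

*(a) There is a Banach space $X$ with $X^{**}/X=Z$ isometrically such that $R$ is an algebra isometry of $\mathcal W(X)$ onto $(A,\|\cdot\|_A)$.*

*(b) $B_A$ is analytic and measure convex in the strong operator topology.*

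*In this case $X$ can be chosen so that $X^{**}$ is separable.*

An element of our space will be a pair of sequences. The first takes values in an increasing chain of finite-dimensional subspaces of $Z$, as in Bellenot's $J$-sums [B], and it produces the quotient $X^{**}/X$. The second takes values in finite-dimensional algebras, and it lets us attach an element of $A$ to any operator $T$ on $X$. The norm ties the two sequences together so that this element must be $R(T)$.

For the last step we use the coding of Maurey and Rosenthal [MR], together with the idea of Gowers and Maurey [GM] of making the norming functionals invariant under a given semigroup. Testing an operator on the units of finite-dimensional algebras is also a feature of the Bourgain–Delbaen construction in [LiS].

**Proof.** Proposition 1.1 shows that (a) implies (b). Assume (b) from now on.

Choose non-zero finite-dimensional subspaces $Z_1\subset Z_2\subset\cdots$ of $Z$ whose union $Z_\infty$ is dense, and put $\Pi=\prod_kZ_k$. For $x\in\Pi$ set $x_0=0$ and
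$$\|x\|_\infty=\sup_k\|x_k\|,\qquad \operatorname{var}(x)=\sum_{k\ge1}\|x_k-x_{k-1}\|.$$
Infinite values are allowed, and $\|x\|_\infty\le\operatorname{var}(x)$. For $z\in Z_k$ let $z^{(k)}=(0,\dots,0,z,z,\dots)\in\Pi$, with the first $z$ in place $k$.

Let $\mathcal T$ be the set of matrices $G=(G_{lk})$, with $G_{lk}\in L(Z_k,Z_l)$ and $G_{lk}=0$ for $k>l$, such that
$$\|Gx\|_\infty\le\|x\|_\infty,\qquad\operatorname{var}(Gx)\le\operatorname{var}(x),\qquad x\in\Pi.$$
Under entrywise convergence, $\mathcal T$ is a compact metrizable absolutely convex semigroup with jointly continuous multiplication. We say that $G\in\mathcal T$ has *symbol* $a\in L(Z)$ if
$$\lim_{k\to\infty}\lim_{l\to\infty}(Gz^{(k)})_l=az,\qquad z\in Z_\infty.\tag{2.1}$$
The inner limit always exists, because $Gz^{(k)}$ has finite variation. We say that $G$ *lifts* $a$ if $\lim_l(Gx)_l=a(\lim_lx_l)$ for every convergent $x\in\Pi$. In that case $G$ has symbol $a$.

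Hypothesis (b) enters only through the next result, whose proof is given later.

**Proposition 2.2.** *There is a compact absolutely convex set $\mathcal C\subset\mathcal T$, closed under multiplication and containing the identity matrix, such that*

*(i) every $D\in\mathcal C$ has a symbol, and this symbol lies in $B_A$;*

*(ii) every $a\in A$ with $\|a\|_A<1$ is lifted by some $H\in\mathcal C$.*

The bidual of our space will be controlled by the following form of an argument from [DFJP].

**Lemma 2.3.** *Let $(p_j)$ be continuous seminorms on a separable Banach space $E$. Let $F$ consist of those $e\in E$ for which*
$$\|e\|_F=\max\Big\{\|e\|,\Big(\sum_jp_j(e)^2\Big)^{1/2}\Big\}<\infty,$$
*and let $\iota:F\to E$ be the inclusion. Then $F$ is a separable Banach space, $\iota^{**}$ is injective, and $(\iota^{**})^{-1}(E)=F$.*

**Proof of Lemma 2.3.** Let $E_j$ be $E$ with the equivalent norm $2^{-j}\|e\|+p_j(e)$. The map $\Theta e=(e,e,\dots)$ is an isomorphism of $F$ onto the closed subspace of constant sequences in $(\bigoplus E_j)_{\ell^2}$. So $F$ is complete and separable, and $\Theta^{**}:F^{**}\to(\bigoplus E_j^{**})_{\ell^2}$ is injective. Since $\Theta^{**}\phi=(\iota^{**}\phi,\iota^{**}\phi,\dots)$, the map $\iota^{**}$ is injective too. If $\iota^{**}\phi=e\in E$, then $\sum_j\|e\|_{E_j}^2<\infty$. Hence $e\in F$ and $\phi=e$. $\square$

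**The ambient space.** Let $\pi_n(G)$ be the upper left $n\times n$ corner of $G$. The map $\pi_n$ is multiplicative on lower triangular matrices. Let $\mathcal D_n$ be the linear span of $\pi_n(\mathcal C)$, normed so that its closed unit ball is $\pi_n(\mathcal C)$. This is a finite-dimensional normed algebra, and its unit $1_n$ has norm one.

Put $\Omega=\Pi\times\prod_n\mathcal D_n$. The coordinates of $\xi=(x,y)\in\Omega$ are denoted by $x_k(\xi)$ and $y_n(\xi)$, and we identify $x\in\Pi$ with $(x,0)$. Let $e_n\in\Omega$ have $y_n(e_n)=1_n$ and all other coordinates zero. For $\xi=(x,y)$ and $G\in\mathcal C$ set
$$\|\xi\|_\infty=\max\{\|x\|_\infty,\sup_n\|y_n\|\},\qquad\|\xi\|_1=\operatorname{var}(x)+\sum_n\|y_n\|,$$
$$G\xi=\big(Gx,(\pi_n(G)y_n)_n\big).$$
This is an action of the semigroup $\mathcal C$, and it increases neither $\|\cdot\|_\infty$ nor $\|\cdot\|_1$. Let $V$ be the space of those $\xi$ for which $\|x_k\|\to0$ and $\|y_n\|\to0$, with the norm $\|\cdot\|_\infty$. It is a $c_0$-sum of finite-dimensional spaces, so $V^{**}=\{\xi\in\Omega:\|\xi\|_\infty<\infty\}$.

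Let $\Lambda=\{2^{2^h}:h\ge1\}$. For $\rho\in\Lambda$, the elements of $\Lambda$ smaller than $\rho^2$ have sum at most $2\rho$. Hence
$$\sum_{r\in\Lambda}\frac1r\le\frac13,\qquad\sum_{r,s\in\Lambda,\ r\ne s}\min\Big\{\frac rs,\frac sr\Big\}\le2\sum_{\rho\in\Lambda}\frac2\rho\le\frac43.\tag{2.2}$$
For $r\in\Lambda$ let $\mathcal F_r$ be the set of linear functionals $f$ on $\Omega$ that depend on finitely many coordinates and satisfy
$$|f(\xi)|\le\min\{r\|\xi\|_\infty,\ r^{-1}\|\xi\|_1\},\qquad\xi\in\Omega.$$
If $f\in\mathcal F_r$ and $G\in\mathcal C$, then $f\circ G\in\mathcal F_r$. Put
$$q_r(\xi)=\sup_{f\in\mathcal F_r}|f(\xi)|,\qquad q(\xi)=\Big(\sum_{r\in\Lambda}q_r(\xi)^2\Big)^{1/2}.$$

**Tests.** Fix a countable set $\mathcal Z\subset B_Z\cap Z_\infty$ that is dense in $B_Z$, and a countable set $\mathcal Z'\subset B_{Z^*}$ that separates the points of $Z$. Let $r\in\Lambda$ and $m=r^2$. A *test* $t$ of *weight* $r$ consists of $z\in\mathcal Z$, $z^*\in\mathcal Z'$ and natural numbers
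$$k_1<l_1<k_2<l_2<\dots<k_{2m}<l_{2m}<n_1<\dots<n_m$$
with $z\in Z_{k_1}$. We call $k_1$ the *start* of $t$. Set
$$w_t=\sum_{i=1}^{2m}(-1)^{i-1}z^{(k_i)},\qquad g_t(\xi)=\frac1m\sum_{j=1}^{2m}(-1)^{j-1}z^*(x_{l_j}(\xi)).$$
The sequence $w_t$ equals $z$ on $m$ disjoint finite intervals and vanishes elsewhere. Also $|g_t(x,y)|\le\min\{2\|x\|_\infty,\operatorname{var}(x)/m\}$.

If $n\ge l_{2m}$, then $g_t(Gw_t)$ is a linear function of the entries of $\pi_n(G)$. So the formula
$$\tau_t(\pi_n(G))=g_t(Gw_t),\qquad G\in\mathcal C,$$
defines a linear functional $\tau_t$ of norm at most $2$ on each such $\mathcal D_n$. The vector and the functional of the test are
$$v_t=\frac1r\Big(w_t+\sum_{i=1}^me_{n_i}\Big),\qquad f_t(\xi)=\frac r4\Big(g_t(\xi)-\frac1m\sum_{i=1}^m\tau_t(y_{n_i}(\xi))\Big).$$
The bounds just noted give
$$f_t\in\mathcal F_r,\qquad\|v_t\|_\infty\le1/r,\qquad\|v_t\|_1\le3r.\tag{2.3}$$
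The definition of $\tau_t$ gives the cancellation on which the construction rests:
$$f_t(Gv_t)=0\qquad\text{for all }G\in\mathcal C.\tag{2.4}$$

There are countably many tests. Fix an injection $\kappa$ from the finite sequences of tests, including the empty one, into $\Lambda$. Call $(t_1,\dots,t_N)$ *special* if $t_i$ has weight $\kappa(t_1,\dots,t_{i-1})$ for each $i\le N$. The weights in a special sequence are distinct.

**The space $X$.** For $j\ge1$ put
$$p_j(\xi)=2^{-j}\sup\Big\{\Big|\sum_{i=1}^{16^j}f_{t_i}(G\xi)\Big|:\ G\in\mathcal C,\ (t_1,\dots,t_{16^j})\text{ special}\Big\}.$$
Define
$$\|\xi\|=\max\Big\{\|\xi\|_\infty,\ q(\xi),\ \Big(\sum_jp_j(\xi)^2\Big)^{1/2}\Big\},\qquad X=\{\xi\in V:\|\xi\|<\infty\}.$$
Since the weights are distinct, we have $p_j\le2^{-j}\sum_rq_r$, and $p_j\le2^jq$ by the Cauchy–Schwarz inequality. The first estimate together with (2.2), and the fact that $\mathcal C$ is a semigroup, give
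$$\|\xi\|\le\max\{\|\xi\|_\infty,\|\xi\|_1/3\},\qquad\|G\xi\|\le\|\xi\|\quad(G\in\mathcal C).\tag{2.5}$$

Apply Lemma 2.3 to $V$ and $(q_r)$, and then to the resulting space and $(p_j)$. We find that $X$ is a separable Banach space, and that $X^{**}$ may be regarded as a linear subspace of $V^{**}$ with
$$X^{**}\cap V=X.\tag{2.6}$$
By compactness, the weak$^*$ topology on bounded subsets of $X^{**}$ is that of coordinatewise convergence. In particular, bounded coordinatewise null sequences in $X$ are weakly null. This applies to $(e_n)$, since $\|e_n\|\le1$ by (2.5).

**The quotient $X^{**}/X$.** Let $\xi=(x,y)\in X^{**}$. Since $\mathcal F_r\subset B_{X^*}$, we have $q_r(\xi)\le\|\xi\|_{X^{**}}$ for all $r$. Suppose that $x$ does not converge. Then there are $\varepsilon>0$, indices $k_1<l_1<k_2<\cdots$ and $z_i^*\in B_{Z^*}$ with $z_i^*(x_{l_i}-x_{k_i})\ge\varepsilon$. The functional
$$\zeta\mapsto\frac1{2r}\sum_{i=1}^{r^2}z_i^*\big(x_{l_i}(\zeta)-x_{k_i}(\zeta)\big)$$
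belongs to $\mathcal F_r$. So $q_r(\xi)\ge r\varepsilon/2$ for all $r\in\Lambda$, which is impossible. In the same way, functionals $r^{-1}\sum_{i\le r^2}y_i^*(y_{n_i}(\cdot))$, with distinct $n_i$ and $y_i^*\in B_{\mathcal D_{n_i}^*}$, show that $\|y_n\|\to0$.

Thus $Q\xi=\lim_kx_k(\xi)$ defines a contraction $Q:X^{**}\to Z$, and its kernel is $X$ by (2.6). If $z\in Z_k$ and $l>k$, then $\|z^{(k)}-z^{(l)}\|\le\|z\|$ by (2.5). Letting $l\to\infty$ shows that
$$z^{(k)}\in X^{**},\qquad\|z^{(k)}\|_{X^{**}}\le\|z\|,\qquad Qz^{(k)}=z.\tag{2.7}$$
So $Q$ maps $B_{X^{**}}$ onto a dense subset of $B_Z$, and it induces an isometry of $X^{**}/X$ onto $Z$. With this identification, $R(T)Q=QT^{**}$ for $T\in L(X)$. Since $X$ and $Z$ are separable, so is $X^{**}$.

**The range of $R$.** Let $\|a\|_A<1$, and let $H\in\mathcal C$ lift $a$. Then $HV\subset V$, so $H$ acts as a contraction on $X$ by (2.5). Each coordinate of $H\xi$ depends on finitely many coordinates of $\xi$. Hence $H^{**}\xi=H\xi$ for $\xi\in X^{**}$, and therefore $R(H)=a$. This shows that $R(B_{L(X)})$ contains the open unit ball of $A$. The theorem will follow once we prove that
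$$R(T)\in B_A\qquad\text{for every }T\in B_{L(X)}.\tag{2.8}$$
Indeed, since $\operatorname{Ker}(R)=W(X)$, the two inclusions give $\operatorname{Im}(R)=A$ and $\|S\|_w=\|R(S)\|_A$ for all $S\in L(X)$.

We derive (2.8) from two lemmas, which are proved afterwards. The first says that sums along special sequences are small. The second says that single tests detect the difference between $R(T)$ and a certain element of $B_A$.

**Lemma 2.4.** *If $(t_1,\dots,t_N)$ is special, then $\|v_{t_1}+\dots+v_{t_N}\|\le5\sqrt N$.*

**Lemma 2.5.** *For each $T\in B_{L(X)}$ there is $a\in B_A$ with the following property. Given $z\in\mathcal Z$, $z^*\in\mathcal Z'$, $r\in\Lambda$ and $\varepsilon>0$, there are tests $t$ of weight $r$, with arbitrarily large start, such that*
$$|4f_t(Tv_t)-z^*(R(T)z-az)|<\varepsilon.$$

**Proof of (2.8).** Take $a$ from Lemma 2.5 and suppose that $R(T)\ne a$. Then $c=z^*(R(T)z-az)\neq0$ for some $z\in\mathcal Z$ and $z^*\in\mathcal Z'$.

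Consider a sequence of tests of one fixed weight $r$ whose starts tend to infinity. Their vectors are bounded in $X$, by (2.3) and (2.5), and coordinatewise null. So they are weakly null. Their functionals tend to zero at each $\xi\in X$, because $\xi\in V$ and $f_t\in\mathcal F_r$ involves only coordinates beyond the start of $t$.

Let $j\ge1$ and $N=16^j$. By these observations and Lemma 2.5 we can choose $t_1,\dots,t_N$ successively, with $t_i$ of weight $\kappa(t_1,\dots,t_{i-1})$, so that
$$|4f_{t_i}(Tv_{t_i})-c|<\frac{|c|}4,\qquad|4f_{t_i}(Tv_{t_h})|<\frac{|c|}{4N}\quad(h\ne i).$$
This sequence is special, and $v=\sum_iv_{t_i}$ satisfies $|\sum_if_{t_i}(Tv)|\ge N|c|/8$. Since $\mathcal C$ contains the identity, Lemma 2.4 yields
$$2^{-j}16^j|c|/8\le p_j(Tv)\le\|v\|\le5\cdot4^j.$$
Thus $|c|\le40\cdot2^{-j}$ for every $j$, a contradiction. $\square$

**Proof of Proposition 2.2.** Let $\sigma\mapsto a_\sigma$ be a continuous surjection of $\mathbb N^{\mathbb N}$ onto $B_A$. Consider data consisting of a point $\sigma\in\mathbb N^{\mathbb N}$, integers $k_1<k_2<\cdots$ and operators $b_n\in L(Z_n,Z_{k_n})$ such that
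$$k_n>\max\{n,\sigma(n)\},\qquad\|b_n-a_\sigma|_{Z_n}\|\le2^{-n}\qquad(n\ge1).\tag{2.9}$$
Such data define a strictly lower triangular matrix $H$ by
$$(Hx)_l=0\quad(l<k_1),\qquad(Hx)_l=b_nx_n\quad(k_n\le l<k_{n+1}).$$
Let $\mathcal H_0$ consist of the matrices of this form that belong to $\mathcal T$. By (2.9), each of them lifts the corresponding $a_\sigma$.

Suppose that $\|a\|_A<1$. Write $a=a_\sigma$ and put $\delta=(1-\|a\|)/2$. Since $Z_\infty$ is dense and each $Z_n$ is finite-dimensional, there are data satisfying (2.9) with $\|b_n-a|_{Z_n}\|\le2^{-n}\delta$ for all $n$. Then $\|b_n\|\le1$, and with $b_0=0$ we have
$$\operatorname{var}(Hx)=\sum_n\|b_nx_n-b_{n-1}x_{n-1}\|\le\|a\|\operatorname{var}(x)+2\delta\|x\|_\infty\le\operatorname{var}(x)$$
whenever $\operatorname{var}(x)<\infty$. So $a$ is lifted by an element of $\mathcal H_0$.

Let $\mathcal H$ be the closure of $\mathcal H_0$ in $\mathcal T$. Call a matrix *degenerate* if it has only finitely many non-zero columns. Degenerate elements of $\mathcal T$ have symbol $0$. We claim that every $H\in\mathcal H$ is degenerate or belongs to $\mathcal H_0$.

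To see this, let $H^i\to H$, where $H^i\in\mathcal H_0$ has data $\sigma^i$, $(k_n^i)$, $(b_n^i)$. After passing to a subsequence, for each $n$ the sequence $(k_n^i)_i$ is either eventually constant or tends to infinity.

*Case 1.* Suppose that $k_n^i\to\infty$ for some $n$. The columns of $H^i$ with index at least $n$ vanish in the rows $l<k_n^i$. So these columns of $H$ vanish, and $H$ is degenerate.

*Case 2.* Suppose that for every $n$ we have $k_n^i=k_n$ for large $i$. By (2.9) each sequence $(\sigma^i(n))_i$ is bounded. Along a further subsequence, $\sigma^i\to\sigma$ in $\mathbb N^{\mathbb N}$ and $b_n^i\to b_n$ in $L(Z_n,Z_{k_n})$ for every $n$. Then $a_{\sigma^i}\to a_\sigma$ strongly, so the limit data satisfy (2.9). They define $H$, and hence $H\in\mathcal H_0$. This proves the claim.

Now put
$$\mathcal G=\{\lambda H_1\cdots H_m:\ |\lambda|\le1,\ m\ge0,\ H_1,\dots,H_m\in\mathcal H\},$$
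where the empty product is the identity. The products of a fixed length $m$ form a compact set, and their first $m$ rows vanish. Since $0\in\mathcal G$, it follows that $\mathcal G$ is a compact semigroup. A product with a degenerate factor is degenerate, because all the factors are lower triangular. Any other product lifts an operator $\lambda a_{\sigma_1}\cdots a_{\sigma_m}\in B_A$. So every $G\in\mathcal G$ has a symbol $\gamma(G)\in B_A$. The map $\gamma:\mathcal G\to B_{L(Z)}$ is Borel by (2.1).

Let $\mathcal C$ be the closed convex hull of $\mathcal G$ in $\mathcal T$. It is a compact absolutely convex semigroup containing the identity, and it satisfies (ii). As $\mathcal G$ is compact, each $D\in\mathcal C$ can be written entrywise as $D=\int G\,d\nu(G)$ for some probability measure $\nu$ on $\mathcal G$. Since $\|(Gz^{(k)})_l\|\le\|z\|$, two applications of dominated convergence in (2.1) show that $D$ has symbol $\operatorname{bar}(\gamma_*\nu)$. By Lusin's theorem, $\gamma_*\nu$ is carried by a $\sigma$-compact subset of $B_A$. Measure convexity of $B_A$ now gives (i). $\square$

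**Proof of Lemma 2.4.** Let $r_i$ be the weight of $t_i$, and put $v=\sum_iv_{t_i}$. By (2.3) we have $q_s(v_{t_i})\le\min\{s/r_i,3r_i/s\}$. The $r_i$ are distinct, so (2.2) gives
$$q_{r_i}(v_{t_i})\le1,\qquad\sum_{i=1}^N\ \sum_{s\ne r_i}q_s(v_{t_i})\le4.\tag{2.10}$$
Hence $q(v)\le\sqrt N+4$. Also $\|v\|_\infty\le\sum_i1/r_i\le1/3$.

Let $(t'_h)$ be any special sequence and let $G\in\mathcal C$. We estimate $\sum_{h,i}|f_{t'_h}(Gv_{t_i})|$. By (2.10), the pairs for which $t'_h$ and $t_i$ have different weights contribute at most $4$. If the weights agree, then injectivity of $\kappa$ gives $h=i$ and $(t'_1,\dots,t'_{i-1})=(t_1,\dots,t_{i-1})$. If moreover $t'_i=t_i$, the term vanishes by (2.4). This leaves at most one term, at the first place where the two sequences differ, and it is at most $1$ by (2.10).

Therefore $p_j(v)\le5\cdot2^{-j}$ for all $j$, and $\|v\|\le5\sqrt N$. $\square$

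**Proof of Lemma 2.5.** Since $\|Te_n\|_\infty\le1$, there are $D_n\in\mathcal C$ with
$$y_n(Te_n)=\pi_n(D_n).$$
Choose an infinite set $M\subset\mathbb N$ along which $D_n$ converges to some $D\in\mathcal C$. Let $a\in B_A$ be the symbol of $D$, given by Proposition 2.2.i. Fix $z$, $z^*$, $r$ and $\varepsilon$, and put $m=r^2$ and $c=z^*(R(T)z-az)$.

We first choose the indices $k_i$ and $l_i$. For those $k$ with $z\in Z_k$, set
$$\beta(k,l)=z^*\big(x_l(T^{**}z^{(k)})-(Dz^{(k)})_l\big).$$
By (2.7), $z^{(k)}\to0$ weak$^*$ in $X^{**}$. Since $D$ is lower triangular, it follows that $\lim_k\beta(k,l)=0$ for each $l$. On the other hand, $QT^{**}z^{(k)}=R(T)z$ and (2.1) give $\lim_k\lim_l\beta(k,l)=c$.

Let $\eta=\varepsilon/(8m)$, and choose $k_1<l_1<\dots<k_{2m}<l_{2m}$ in this order, with $k_1$ as large as we wish. Take $k_i$ so large that $|\lim_l\beta(k_i,l)-c|<\eta$ and $|\beta(k_i,l_j)|<\eta$ for $j<i$. Then take $l_i$ so large that $|\beta(k_h,l_i)-c|<\eta$ for $h\le i$. These choices determine $w=w_t$, $g=g_t$ and $\tau=\tau_t$, and
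$$g(Tw)-g(Dw)=\frac1m\sum_{i,j=1}^{2m}(-1)^{i+j}\beta(k_i,l_j).$$
Since $\sum_{1\le i\le j\le2m}(-1)^{i+j}=m$, we obtain
$$|g(Tw)-g(Dw)-c|<4m\eta=\varepsilon/2.\tag{2.11}$$

It remains to choose $n_1<\dots<n_m$ in $M$, beyond $l_{2m}$. For any such choice,
$$4f_t(Tv_t)=g(Tw)+\sum_{i}g(Te_{n_i})-\frac1m\sum_i\tau(y_{n_i}(Tw))-\frac1m\sum_{h,i}\tau(y_{n_i}(Te_{n_h})).$$
The sequence $(Te_n)$ is weakly null, and $|\tau(y_n(\xi))|\le2\|y_n(\xi)\|\to0$ for each $\xi\in X$. So by taking the $n_i$ successively large we can make the first two sums, and the terms with $h\ne i$ in the third, arbitrarily small. For the terms with $h=i$ we have
$$\tau(y_n(Te_n))=g(D_nw)\longrightarrow g(Dw)\qquad(n\to\infty,\ n\in M).$$
We can therefore arrange that $|4f_t(Tv_t)-g(Tw)+g(Dw)|<\varepsilon/2$. Together with (2.11), this proves the lemma, and with it Theorem 2.1. $\square$

We turn to consequences. The problem stated after [GST, Prop. 2.5] asks whether $X^{**}/X$ must be reflexive when $R$ maps $\mathcal W(X)$ onto $L(X^{**}/X)$. Theorem 2.1 with $A=L(Z)$ shows that surjectivity places no restriction on a separable quotient.

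**Corollary 2.6.** *For every separable Banach space $Z\neq\{0\}$ there is a Banach space $X$ with $X^{**}/X=Z$ isometrically such that $R:\mathcal W(X)\to L(Z)$ is a surjective isometry.*

The theorem also applies to algebras that are not given as algebras of operators.

**Corollary 2.7.** *Let $A$ be a Banach algebra with a unit of norm one. Suppose that either $A$ is separable, or $A$ is the dual of a separable space $A_*$ and has separately weak$^*$ continuous multiplication. Then $A$ is isometrically isomorphic to $\mathcal W(X)$ for some $X$ with separable bidual.*

**Proof.** In the first case let $A$ act on $Z=A$ by left multiplication, and use Lemma 1.2.ii. In the second let $A$ act on $Z=A_*$ by $\langle b,a\cdot\phi\rangle=\langle ba,\phi\rangle$. This is an isometric unital representation, and it is continuous from the weak$^*$ topology to the weak operator topology. So $B_A$ is compact in the latter topology and hence strongly closed. Lemma 1.2.i applies. $\square$

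**Examples 2.8.** (i) Every unital subalgebra of the $n\times n$ matrices is the range of $R$ for some quasi-reflexive space of order $n$. This completes the list begun in [GST, Examples 2.4].

(ii) Let $Z=\ell^2$. By Lemma 1.2.i every weak$^*$ closed unital subalgebra of $L(\ell^2)$ is realized, including all von Neumann algebras and nest algebras on $\ell^2$. The regular norm is strongly lower semicontinuous, so the regular operators are realized too, over either scalar field. By Lemma 1.2.ii the same holds for every separable closed unital subalgebra, such as the scalar-plus-compact operators, and for the unitized Schatten classes with their own norms.

(iii) Take complex scalars and let $u$ be the Volterra operator on $L^2(0,1)$. It is a quasinilpotent contraction that is not nilpotent. The homomorphism $\alpha\mapsto\sum_n\alpha_nu^n$ on the convolution algebra $\ell^1(\mathbb N_0)$ is injective, since the image of a non-zero $\alpha$ is a power of $u$ times an invertible operator. By Lemma 1.2.ii its range, with the $\ell^1$-norm, is realized by some $X$. Choose $S\in L(X)$ with $R(S)=u$. Then $R(S)$ is compact and has spectrum $\{0\}$, while the spectrum of $S+W(X)$ is the closed unit disc. So the two spectra compared in [GST, Cor. 2.10] need not even have the same radius.

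Separability of $Z$ is used in both directions of Theorem 2.1. In the construction it makes the set of tests countable, which the coding requires. Our method therefore leaves the following question open.

**Problem.** Let $Z$ be a non-separable reflexive space, and let $A$ be a Banach algebra on $Z$ whose unit ball is strongly closed. Is $A$ realized by some Banach space?
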